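\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\Int}{int}

\title{The punctured tori of a toroidal surgery on a hyperbolic knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the punctured tori of an irreducible integral surgery on a hyperbolic knot cut its exterior into handlebodies, except for at most one region, which is obtained by adding 1-handles to a manifold bounded by a single incompressible surface of genus two. This holds for any number of tori and of punctures. It follows that a separating JSJ torus meeting the dual knot in $m$ points has at most $3m/2$ JSJ pieces on one side.
\end{abstract}

\maketitle

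\section{Introduction}

A hyperbolic knot $K$ in the 3-sphere has only finitely many Dehn surgeries that fail to be hyperbolic \cite{Thurston}. A surgery is toroidal if the resulting manifold contains an incompressible torus. C. Gordon and J. Luecke proved that a toroidal slope is integral or half-integral \cite{GL1}, and they settled the half-integral case \cite{GL2}. There the torus meets the knot exterior in a twice punctured torus, which has a genus two handlebody on each side. For integral slopes no such description is known. The torus may have to meet the dual knot arbitrarily many times \cite{Teragaito}, and there may be several tori.

K. Motegi asked whether some constant bounds the number of JSJ pieces of all surgeries on hyperbolic knots (see \cite{Tsutsumi}). For disjoint, non-parallel tori with one puncture, Y. Tsutsumi \cite{Tsutsumi} obtained the bound seven, and L. Valdez-S\'anchez \cite{Valdez} the sharp bound five. For nested tori with two punctures, R. Aranda, E. Ram\'{\i}rez-Losada and J. Rodr\'{\i}guez-Viorato \cite{ARR} obtained the bound six. M. Eudave-Mu\~noz and M. Teragaito \cite{ET} constructed knots with five twice punctured tori, and suggested that five is the maximum for tori of any kind. The three upper bounds start from the same fact: with one or two punctures, the tori close up to genus two surfaces containing $K$, and each of these bounds a handlebody. A separating torus with $m$ punctures gives surfaces of genus $m/2+1$. These still compress in $S^3$, but one compression says little when $m$ is large.

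Here we show that the genus two picture persists, however many tori and punctures there are. In an irreducible integral surgery, take any family of disjoint incompressible tori meeting the dual knot minimally, and cut the knot exterior along the corresponding punctured tori. We prove that all the resulting regions are handlebodies, with at most one exception. The exception is obtained by adding 1-handles to a manifold whose boundary is one incompressible surface of genus two (Theorem \ref{main}). This is sharp. As a consequence, a separating JSJ torus with $m$ punctures has at most $3m/2$ JSJ pieces on one side, whatever the other tori look like. Also, for a nonzero slope, the total number of pieces is bounded linearly by the number of times the dual knot enters a single piece. We do not settle Motegi's question, since these bounds still depend on some number of punctures.

The statement was suggested by a theorem of L. Louder and H. Wilton \cite{LW}: in a one-relator group of primitivity rank two, the non-free two-generator subgroups are all conjugate into a single two-generator subgroup. Our proof has two parts. The first uses D. Gabai's work on Dehn filling \cite{Gabai2}, much as M. Scharlemann did for reducible surgeries \cite{Scharlemann}, together with a theorem of M. Brittenham and R. Roberts \cite{BR}. It shows that, in the presence of an exceptional region, the dual knot is homotopically efficient. The second part orders the lifts of the dual knot, by the relative Burns--Hale argument of \cite{ADS}, and finds an extreme vertex in a planar graph. Extreme cells have been used in this way for one-relator groups and products in \cite{DH,LW,CL,GMW}, and the index count is of the kind used in \cite{GL0}.

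\section{The decomposition}

Throughout, $K$ is a hyperbolic knot in $S^3$ with exterior $M$, and $r$ is an integer such that the surgered manifold $Y=K(r)$ is irreducible. The core of the attached solid torus is denoted by $k$.

Let $T=T_1\cup\dots\cup T_n$, $n\geq 1$, be a union of disjoint incompressible tori in $Y$. We assume that $T$ is in \emph{minimal position}: each $T_i$ meets $k$ transversely, in the least number of points possible in its isotopy class. This can always be arranged. Indeed, if two such minimal tori intersect but can be made disjoint, there is a product region between them \cite[Proposition 5.4]{Waldhausen}. Its two sides meet $k$ equally often, so pushing across an innermost one removes curves of intersection at no cost. Each $T_i$ meets $k$ because $M$ is atoroidal, and $F=T\cap M$ is incompressible in $M$ because $Y$ is irreducible. The components of $M$ cut along $F$ are called the \emph{regions}.

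Compress the boundary of each region inwards as far as possible, and discard the balls. What is left is a possibly empty manifold $G$ with incompressible boundary, which we push into the interior of the regions. Each region is a handlebody, or is obtained by adding 1-handles to the components of $G$ that it contains. The regions are $\pi_1$-injective in $M$, so $\partial G$ is incompressible in $M$. No component of $\partial G$ is a torus, since it would be parallel to $\partial M$ and would bound a solid torus in $Y$ containing $T$.

\begin{theorem}\label{main}
Either all the regions are handlebodies, or $\partial G$ is a connected surface of genus two. In particular, at most one region is not a handlebody.
\end{theorem}

For the rest of this section assume that $G\neq\emptyset$. Put $X=Y-\Int G$ and $\pi=\pi_1(X)$. The manifold $X$ is obtained from a regular neighborhood of $T\cup k$ by adding 2-handles and 3-handles. So it is connected, and $\pi_1(T\cup k)\to\pi$ is onto. Since $\chi(\partial G)=2\chi(X)$, what we have to prove is that $\chi(X)\geq -1$.

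The surface $\partial G$ compresses in $S^3$ but not in $G$. Hence some essential simple closed curve $J\subset\partial G$ bounds a disk in $S^3-\Int G$. As $r$ is an integer, a meridian of $K$ is homotopic to $k$ in the attached solid torus. Therefore $J$ lies in the normal closure of $k$ in $\pi$.

We need the following result of Gabai, which is \cite[Theorem 1.8]{Gabai2} and its proof, combined with \cite[Theorem 4.2]{Gabai1}; see also \cite[Section 2]{Ni}. An \emph{I-cobordism} is a compact connected 3-manifold $V$ bounded by two tori, each of whose first homology groups injects into $H_1(V)$.

\begin{quote}
Let $E$ be a compact, orientable, irreducible 3-manifold bounded by tori, and let $P$ be a component of $\partial E$. Suppose that some nonzero class in $H^1(E;\Z)$ vanishes on $P$, and that every I-cobordism in $E$ between $P$ and a torus is a product. Then there is a sequence of taut sutured manifold decompositions of $(E,\partial E)$, along surfaces disjoint from $P$, which ends in the union of a product sutured manifold and a collar of $P$. The other boundary torus of this collar carries a nonempty family of essential sutures. Filling $P$ along any slope other than that of these sutures gives an irreducible manifold with a transversely oriented taut foliation. The foliation is transverse to the boundary, and tangent to the surfaces $R_\pm$ of the last sutured manifold.
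\end{quote}

The group $\pi_1(G)$ of any component of $G$ is not abelian. Fix a knot $L_1\subset\Int G$ representing a nontrivial commutator. Call a link \emph{admissible} if it consists of $L_1$ and of copies, pushed slightly into $G$, of finitely many disjoint essential curves on $\partial G$, one of which is $J$.

\begin{lemma}\label{leaf}
If $L$ is admissible, then $Y-\Int N(L)$ is irreducible. It has a transversely oriented taut foliation, transverse to the boundary, such that $k$ lies in a leaf.
\end{lemma}

\begin{proof}
We apply Gabai's theorem to $E=M-\Int N(L)$ and $P=\partial M$. All components of $L$ are nontrivial in $\pi_1(M)$, so $E$ is irreducible. As $b_1(E)\geq 3$, some nonzero class vanishes on $P$.

Let $V\subset E$ be an I-cobordism between $P$ and a torus $U$. Then $L\subset M-V$. If $U$ is incompressible in $M$, it is parallel to $P$ and $V$ is a product. Otherwise $M-\Int V$ lies in a ball or is a solid torus. The first is impossible, since $L_1$ is nontrivial in $\pi_1(M)$. In the second case $L_1$ is homotopic to a nonzero power of the core. Since $L_1$ is null-homologous in $M$, that core has linking number zero with $K$. Then the longitude of $K$ is null-homologous in $V$, a contradiction.

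The meridional filling of $E$ is $S^3-\Int N(L)$. It is reducible, because the copy of $J$ bounds a disk missing the rest of $L$. So the sutures on the collar of $P$ are meridians of $K$, and the $r$-filling has the stated foliation. After this filling the collar becomes a solid torus with core $k$, whose sutures are longitudes because $r$ is an integer. Hence $k$ is isotopic to a curve in $R_+$, which lies in a leaf. We move the foliation by an isotopy so that it is $k$ that lies there.
\end{proof}

Now let $L$ consist of $L_1$ and the copy of $J$, and put $W=Y-\Int N(L)$. We choose $N(L)$ to touch $\partial G$ along an annular neighborhood of $J$. The rest of $\partial G$ is a surface $\Sigma$, properly embedded in $W$, which cuts off $X$. Every component of $\Sigma$ has negative Euler characteristic.

\begin{lemma}\label{inject}
The surface $\Sigma$ is incompressible in $W$. Hence $X$ is irreducible, $\pi$ injects into $\pi_1(W)$, and $J$ is nontrivial in $\pi$.
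\end{lemma}

\begin{proof}
There is no compressing disk on the side of $G$. Suppose that an essential curve of $\Sigma$, possibly parallel to $\partial\Sigma$, bounds a disk in $X$. Add a copy of this curve to $L$. The new link is admissible, and its exterior in $Y$ is reducible. This contradicts Lemma \ref{leaf}.
\end{proof}

We next use the theorem of Brittenham and Roberts \cite{BR}. The one obstruction in their theorem, a cylindrical component, cannot occur in a transversely oriented taut foliation, so it takes the following form.

\begin{quote}
Let $U$ be an incompressible torus in a closed orientable 3-manifold with a transversely oriented taut foliation. Then $U$ is isotopic to a leaf, or to a transverse torus $U'$ such that the foliation stays essential when split along $U'$. In the second case, let $\alpha$ be an arc in a leaf which meets $U'$ exactly in its ends. If $\alpha$ is homotopic into $U'$, then it is homotopic into $U'$ within that leaf.
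\end{quote}

Homotopies of arcs always fix the ends. For an incompressible torus $U\subset X$, let $\ell(U)$ be the least number of points in which a loop, freely homotopic to $k$ in $X$, meets $U$ transversely.

\begin{lemma}\label{efficient}
For every incompressible torus $U\subset X$ we have $\ell(U)>0$. Furthermore, $\ell(T_i)=|T_i\cap k|$ for all $i$.
\end{lemma}

\begin{proof}
We first show that $U$ is isotopic in $X$ to a torus meeting $k$ in at most $\ell(U)$ points. Let $DW$ be the double of $W$, with the doubled foliation, which is taut. By Lemma \ref{inject}, $U$ is incompressible in $DW$. If $U$ is isotopic to a leaf, it is isotopic to a torus missing $k$. Otherwise take the torus $U'$ given above, and isotope $k$ within its leaf until it meets $U'$ minimally. No arc of $k-U'$ is then homotopic into $U'$, for such an arc would cut off a disk in the leaf, and intersections could be removed. So a lift of $k$ to the universal cover crosses no lift of $U'$ twice. It follows that $k$ meets $U'$ no more often than any homotopic loop does. Move $k$ back by an ambient isotopy. In both cases we get a torus $U'$, isotopic to $U$ in $DW$, with $|U'\cap k|\leq\ell(U)$.

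The incompressible surface $\partial W$ is disjoint from $U$ and from $k$. If $U'$ meets it, there is a product region between them \cite[Proposition 5.4]{Waldhausen}, and pushing $U'$ across does not increase $|U'\cap k|$. So we may assume that $U'$ misses $\partial W$. The torus $U$ is not parallel to a component of $\partial W$, since the region of parallelism would contain a component of $\Sigma$, whose fundamental group is not abelian. Therefore $U'$ lies in $W$ and is isotopic to $U$ there. Repeating this with $\Sigma$ in place of $\partial W$, we get that $U'$ lies in $X$ and is isotopic to $U$ in $X$.

As $T$ is in minimal position, this gives $\ell(T_i)=|T_i\cap k|$. If $\ell(U)=0$, then $U'$ is an incompressible torus in $M-\Int G$, and hence in $M$. It is then parallel to $\partial M$, through a product which cannot contain a component of $G$. So $U'$ compresses in $X$, a contradiction.
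\end{proof}

Let $\tilde X$ be the universal cover of $X$. By Lemma \ref{efficient}, a lift of $k$ crosses no lift of $T$ twice, so $k$ acts as a translation on the tree dual to $T$. Among the roots of $k$ in $\pi$, including $k$ itself, choose one, $c$, of least translation length. It has the same axis as $k$, and $\langle c\rangle$ is a maximal cyclic subgroup. Represent $c$ by a knot which meets $T$ as few times as possible, and let $s_1,\dots,s_p$ be the arcs into which $T$ cuts it. No $s_j$ is homotopic into $T$.

The components of the preimage of $c$ in $\tilde X$ are called \emph{lines}. Let $\tilde c$ be the line stabilized by $\langle c\rangle$, and fix lifts $\tilde s_1,\dots,\tilde s_p\subset\tilde c$. Corresponding lifts of $k$ and $c$ cross the same lifts of $T$. The preimage of $T\cup k$ is connected, so the preimage of $T\cup c$ is also connected. That is, $\pi_1(T\cup c)\to\pi$ is onto.

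The manifold $X$ is aspherical and has nonempty boundary. By Scott's core theorem \cite{Scott}, a nontrivial finitely generated subgroup $\Gamma\leq\pi$ is the fundamental group of a compact aspherical 3-manifold with nonempty boundary. Hence $\chi(\Gamma)\leq 0$ and $b_1(\Gamma)\geq 1-\chi(\Gamma)$. In particular, $\pi$ is locally indicable.

\begin{lemma}\label{classes}
If a finitely generated subgroup $\Gamma\leq\pi$ properly contains $\langle c\rangle$, then there is a nonzero homomorphism $\Gamma\to\Z$ that vanishes on $c$.
\end{lemma}

\begin{proof}
It is enough to show that $\chi(\Gamma)<0$, for then $b_1(\Gamma)\geq 2$. This is clear if $\Gamma$ is a nontrivial free product, so assume that it is not. Note that $\Gamma$ is not cyclic.

Take a maximal family $\mathcal U$ of disjoint, non-parallel incompressible tori in $X$. It is not empty. Let $X_0$ be a component of $X$ cut along $\mathcal U$ that meets $\partial X$. It is irreducible and atoroidal, and has a boundary component of genus at least two. So its interior has a hyperbolic structure of infinite volume, in which the boundary tori are cusps \cite{Thurston}. By Lemma \ref{efficient}, the axis of $k$ in the tree dual to $\mathcal U$ passes through a vertex $w$ lying over $X_0$.

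Consider the minimal subtree invariant under $\Gamma$. It contains this axis and has finite quotient. Its edge stabilizers are nontrivial, because $\Gamma$ is neither cyclic nor a free product, so they are isomorphic to $\Z$ or $\Z^2$. Hence the vertex stabilizers are nontrivial and finitely generated, and $\chi(\Gamma)$ is the sum of their Euler characteristics, taken over the quotient graph. Each term is at most zero. The two edges of the axis at $w$ provide parabolic elements of the stabilizer $\Gamma_w$ with different fixed points. So $\Gamma_w$ is a non-elementary, finitely generated Kleinian group of infinite covolume, and $\chi(\Gamma_w)<0$.
\end{proof}

By a \emph{tower} we mean a chain $\Gamma_0>\Gamma_1>\dots>\Gamma_t=\langle c\rangle$ of finitely generated subgroups of $\pi$, together with nonzero homomorphisms $\phi_i\colon\Gamma_i\to\Z$, $i<t$, such that $\Gamma_{i+1}\leq\ker\phi_i$. An element $g$ is \emph{negative} if $g\in\Gamma_i$ and $\phi_i(g)<0$ for some $i$. The negative elements form a semigroup, which is disjoint from $\langle c\rangle$ and is preserved by multiplication by $\langle c\rangle$ on either side. We write $a\tilde c<b\tilde c$ when $b^{-1}a$ is negative. This is a $\pi$-invariant strict partial order on the lines. Changing the signs of all the $\phi_i$ reverses it.

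\begin{lemma}\label{relations}
There is a tower with the following property. For all but at most one index $j$, there is a loop in $T\cup c$, null-homotopic in $X$, with a lift that passes once over $\tilde s_j$, and otherwise only over lifts of $T$ and over arcs $g\tilde s_l$ with $g$ negative.
\end{lemma}

\begin{proof}
The curve $J$ lies in the normal closure of $c$. So there is a map $f\colon Q\to X$ of a compact planar surface, which sends one boundary component, the outer one, to $J$, and each of the other $q$ components, the inner ones, to $c$ by a covering map. Choose $q$ minimal. By Lemma \ref{inject}, $q\geq 1$. Minimality has this consequence.

\begin{itemize}
\item[$(*)$] Let $\delta$ be a properly embedded arc in $Q$ with both ends on inner components. If a lift of $f(\delta)$ has both ends on the same line, then $\delta$ cuts off a disk from $Q$.
\end{itemize}

Indeed, $f(\delta)$ is homotopic into $c$. If $\delta$ joins different components, cut $Q$ along it. If not, cut along it and discard the part not containing the outer component. The new boundary component maps to a loop homotopic to a power of $c$, and we cap it off if that power is trivial. This reduces $q$, unless the discarded part is a disk.

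Make $f$ transverse to $T$, and cap off the boundary of $Q$ with disks to get a sphere. We obtain a graph whose vertices are the inner disks and whose edges are the arcs of $f^{-1}(T)$. Circles of $f^{-1}(T)$ are ignored, and no arc reaches the outer component. The ends of the edges divide the boundary of each vertex into \emph{corners}. Each corner maps onto some $s_j$, and each $s_j$ occurs at every vertex.

No edge cuts off a disk from $Q$, since an outermost such edge would give a homotopy of some $s_j$ into $T$. Nor does an arc that misses the edges and joins two different corners, since its disk would contain an edge.

Let $\Lambda$ be an innermost component of the graph. Then all other vertices lie in the face $\sigma_\infty$ of $\Lambda$ that contains the outer component. The remaining faces of $\Lambda$, which we call \emph{inner}, are disks in $Q$. So the boundary of an inner face maps to a loop in $T\cup c$ which is null-homotopic in $X$, and it has at least two corners. By $(*)$, the two ends of a lifted edge lie on different lines, and so do any two corners of a lifted inner face.

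Up to the action of $\pi$ there are finitely many such pairs of lines. Write them as $(\tilde c,g\tilde c)$, with $g$ in a finite set $S_0\subset\pi-\langle c\rangle$. Given $S_i\neq\emptyset$, let $\Gamma_i=\langle c,S_i\rangle$, choose $\phi_i$ by Lemma \ref{classes}, and let $S_{i+1}=S_i\cap\ker\phi_i$. This is a proper subset of $S_i$, so the process ends and gives a tower. In its order, the two lines of each of our pairs are comparable. Orient each edge of $\Lambda$ towards its higher end. Each inner face has a unique highest corner and a unique lowest corner.

Call a corner a \emph{switch} if the two edge ends bounding it both point into the vertex, or both point out of it. A face $\sigma$ has an even number $2s(\sigma)$ of switches. A vertex $v$ has an even number $2s(v)$ of corners that are not switches. There are twice as many corners as edges, so Euler's formula gives
\[
\sum_v\bigl(1-s(v)\bigr)+\sum_\sigma\bigl(1-s(\sigma)\bigr)=2 .
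\]
Let $e$ be the number of vertices with $s(v)=0$, that is, of sinks and sources. Then
\[
e\ \geq\ 2+\sum_\sigma\bigl(s(\sigma)-1\bigr).
\]
The highest and the lowest corner of an inner face are switches. Call all other switches \emph{bad}, including all those of $\sigma_\infty$. The number of bad switches is
\[
2s(\sigma_\infty)+\sum_{\sigma\neq\sigma_\infty}\bigl(2s(\sigma)-2\bigr)
=2+2\sum_\sigma\bigl(s(\sigma)-1\bigr)\ \leq\ 2e-2 .
\]
Hence $e\geq1$, and some sink or source $v$ has at most one bad corner. Reversing the order if necessary, we may assume that $v$ is a sink. Then every corner at $v$, with at most one exception, is the highest corner of an inner face.

So, for all but at most one $j$, there is an inner face whose highest corner maps to $s_j$. Lift it so that this corner goes to $\tilde s_j$. Its other corners go to lines below $\tilde c$, and its boundary is the required loop.
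\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As $\pi$ is locally indicable, $\Z\pi$ lies in a division ring $\D$ with the following property \cite{JL}. For $\Gamma\leq\pi$, let $\D(\Gamma)$ be the division subring generated by $\Gamma$. If $\Gamma$ is finitely generated and $\phi\colon\Gamma\to\Z$ is nonzero, then $\D(\Gamma)$ is the Ore field of fractions of a skew Laurent polynomial ring $\D(\ker\phi)[z^{\pm1}]$. Here $z\in\Gamma$ is an element on which $\phi$ takes its least positive value.

We take homology with coefficients in $\D$. The tori $T_i$ are incompressible, and $g-1$ is invertible in $\D$ for $g\neq1$, so $H_*(T;\D)=0$. Therefore
\[
H_1(T\cup c;\D)\cong H_1(T\cup c,T;\D)=\D^p,
\]
with basis $\tilde s_1,\dots,\tilde s_p$. This space maps onto $H_1(X;\D)$, because $\pi_1(T\cup c)\to\pi$ is onto. After renumbering, Lemma \ref{relations} gives elements of the kernel of the form
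\[
\rho_j=\tilde s_j+\sum\pm g\,\tilde s_l,\qquad j=1,\dots,p-1,
\]
in which every $g$ is negative.

We claim that the $\rho_j$ are linearly independent over $\D$. Let $A$ be the square matrix whose rows are their first $p-1$ coordinates. Let $A_i$ be obtained from $A$ by deleting all the terms $\pm g$ with $g\notin\Gamma_i$. Then $A_0=A$, the matrix $A_t$ is the identity, and $A_i-A_{i+1}$ involves only elements of $\Gamma_i$ on which $\phi_i$ is negative. Suppose that $A_{i+1}$ is invertible and $A_i$ is not. Then $xA_i=0$ for a nonzero row vector $x$ over $\D(\Gamma_i)$. Clearing denominators, we may write $x=\sum_{d\leq d_0}z^dx_d$, where the $x_d$ are vectors over $\D(\ker\phi_i)$ and $x_{d_0}\neq 0$. The term of degree $d_0$ in $xA_i$ is $z^{d_0}x_{d_0}A_{i+1}$, which is not zero. This contradiction shows, by downward induction, that $A$ is invertible.

It follows that $\dim_\D H_1(X;\D)\leq1$. Since $X$ is homotopy equivalent to a finite 2-complex,
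\[
\chi(\partial G)=2\chi(X)\geq-2\dim_\D H_1(X;\D)\geq-2 .
\]
Every component of $\partial G$ has genus at least two. So there is just one, and its genus is two.
\end{proof}

\section{Properties of the decomposition}

The exceptional region in Theorem \ref{main} does occur. The knots of \cite{ET} lie on the boundary of a knotted genus two handlebody, and the twice punctured torus carried by that boundary has the exterior of the handlebody as one of its regions. K. Baker and N. Hoffman \cite{BH} also obtain toroidal surgeries from knots inside knotted genus two handlebodies. Theorem \ref{main} shows that no surface of higher genus can play this role while staying incompressible and disjoint from the punctured tori, unless it is itself disjoint from a genus two surface that already does so.

We now apply the theorem to a single torus. We keep the assumptions that $r$ is an integer and that $Y=K(r)$ is irreducible. By the \emph{hitting number} of a torus we mean the number of points in which it meets $k$ when in minimal position. We use T. Kobayashi's theorem \cite{Kobayashi} that a Haken manifold, closed or with incompressible toral boundary, which has a Heegaard splitting of genus $g\geq2$, has at most $3g-3$ JSJ pieces.

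\begin{theorem}\label{side}
Let $T$ be a separating incompressible torus in $Y$ with hitting number $m$.
\begin{enumerate}
\item On at least one side of $T$, the arcs of $k$ have a handlebody as their exterior. That side has a Heegaard splitting of genus $m/2+1$.
\item If $T$ is a JSJ torus, that side consists of at most $3m/2$ JSJ pieces.
\end{enumerate}
\end{theorem}

\begin{proof}
There are two regions, and by Theorem \ref{main} one of them is a handlebody. It is obtained from a manifold bounded by a torus by drilling out $m/2$ arcs, so its genus is $m/2+1\geq2$. The side of $T$ is recovered by adding 2-handles, which proves (1). Item (2) follows from Kobayashi's theorem.
\end{proof}

For $m=2$ the bound in (2) is sharp, since the middle torus of the first family in \cite{ET} has three pieces on each side.

Suppose now that the JSJ decomposition of $Y$ is nontrivial, and put its tori in minimal position. For a JSJ piece $Z$, let $a(Z)$ be the number of arcs in which $k$ meets it.

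\begin{theorem}\label{pieces}
\begin{enumerate}
\item With at most one exception, every JSJ piece $Z$ has Heegaard genus at most $a(Z)+1$.
\item If $r\neq0$, there is a JSJ piece $Z$ such that $Y$ has at most $3a(Z)+1$ JSJ pieces.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), apply Theorem \ref{main} to the whole JSJ family. If the exterior of the arcs in $Z$ is a handlebody, its genus is $a(Z)+1$.

For (2), note that all tori separate, so the JSJ graph is a tree. For each JSJ torus choose a side as in Theorem \ref{side}, and orient the corresponding edge away from that side. Some vertex $Z$ of the tree is a sink. Let $m_1,\dots,m_h$ be the hitting numbers of its boundary tori, so that $\sum m_i=2a(Z)$. The component of $Y-\Int Z$ bounded by the $i$-th torus is a chosen side, and so it has at most $3m_i/2$ pieces. The total is at most $1+3a(Z)$.
\end{proof}

When the JSJ tree is a path and all hitting numbers are two, (2) gives at most six JSJ tori, which is the number obtained in \cite{ARR}. When there is no genus two surface at all, any one torus controls both the knot and the surgery.

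\begin{prop}
Suppose that $M$ contains no closed incompressible surface of genus two, and let $T\subset Y$ be an incompressible torus with hitting number $m$. Then the tunnel number of $K$ is at most $m+1$. If $T$ is a separating JSJ torus, then $Y$ has at most $3m$ JSJ pieces.
\end{prop}

\begin{proof}
By Theorem \ref{main} all the regions are handlebodies. Choose $m+1$ arcs that cut the punctured torus into a disk. Their exterior in $M$ is the union of the regions and one 1-handle, so it is a handlebody. The second assertion follows by applying the proof of Theorem \ref{side} to both sides of $T$.
\end{proof}

What remains of Motegi's question is to remove the dependence on the hitting numbers from these estimates. Theorem \ref{main} shows that, apart from one submanifold with genus two boundary, this is a question about handlebodies.

\end{document}
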